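\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\bo}{\beta_{\mathrm o}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

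\begin{document}
\title[Subcritical and critical SBBM]{On the subcritical and critical self-catalytic branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a self-catalytic branching Brownian motion, pairs of particles branch at a rate given by their intersection local time, in addition to the ordinary branching of single particles. For subcritical catalytic branching, Hou and Sun started this system from infinitely many particles under three further hypotheses: exponential moments, no conservation of parity, and monotone approximation of the initial state. We remove all three. We give a necessary and sufficient condition for a sequence of finite systems to converge, classify the limits, and extend the criterion and the rate for coming down from infinity to all of them. For critical catalytic branching with mechanism $\Psi$, and ordinary offspring of finite mean, we prove that the system comes down from infinity if and only if $\int_{0+}z^3\Psi(z)^{-2}\,\mathrm dz<\infty$.
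\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Branching Brownian motion is dual to the FKPP equation. When a multiplicative space-time white noise is added to the equation, the dual particles interact through their intersection local times. Shiga \cite{Shi88} found this for Wright--Fisher noise, where the interaction is coalescence. Athreya and Tribe \cite{AT00} allowed a pair of particles to be replaced by a random number of children. The resulting system is the self-catalytic branching Brownian motion (SBBM).

A basic question is whether such a system can start from infinitely many particles and then come down from infinity (CDI). For pure coalescence this was answered by Hobson and Tribe \cite{HT05} on the circle, and by Barnes, Mytnik and Sun \cite{BMS24} on the line. Hou and Sun \cite[Theorems 1.3--1.5]{HS25} treated the SBBM with subcritical catalytic branching under three further hypotheses:
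\begin{itemize}
\item both offspring laws have an exponential moment;
\item the catalytic offspring law charges an odd number;
\item the finite initial configurations increase to their limit.
\end{itemize}
They leave open what happens without each of these, and they expect CDI to fail for critical catalytic branching \cite[Sections 1.3.1 and 1.3.5]{HS25}.

This article addresses the following question.
\begin{quote}
\emph{Exactly when do finite SBBMs converge, and exactly when do they come down from infinity?}
\end{quote}
In the subcritical case we answer it with no further hypothesis (Theorems \ref{thm:main} and \ref{thm:CDI}). In the critical case we find a sharp integral test (Theorem \ref{thm:crit}). It confirms the expectation of \cite{HS25} for finite variance and disproves it for heavy tails.

\subsection{Main results}
Fix rates $\bo\ge0$ and $\bc>0$, and probability laws $(p_k)$ and $(q_k)$ on $\mathbb Z_+$ with means $\bar p$ and $\bar q$. Without loss of generality $p_1=q_2=0$. The SBBM starts from finitely many particles in $\R$ and evolves as follows.
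\begin{itemize}
\item Particles move as independent Brownian motions.
\item At rate $\bo$, a particle is replaced by $k$ particles at its position, with probability $p_k$ (ordinary branching).
\item At rate $\frac12\bc\dd L_t$, an unordered pair is replaced by $k$ particles at its common position, with probability $q_k$ (catalytic branching). For a pair at positions $X,X'$, we put $L_t=\lim_{\epsilon\downarrow0}\epsilon^{-1}\int_0^t\one_{\{|X_s-X'_s|\le\epsilon\}}\dd s$.
\end{itemize}
Let $\cN$ be the space of integer-valued Radon measures on $\R$ with the vague topology. Let $\cN_{\rm f}$ be the subset of finite measures, and write $|\nu|=\nu(\R)$. The counting measure of the particles at time $t$ is $Z_t$, and $\PP_\nu$ is the law of the system started from $\nu\in\cN_{\rm f}$. The branching mechanisms are, for $z\in[0,2]$,
\[
\Phi(z)=\bo\Big(\sum_kp_k(1-z)^k-(1-z)\Big),\qquad
\Psi(z)=\bc\Big(\sum_kq_k(1-z)^k-(1-z)^2\Big).
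\]
We always work in one of two cases:
\begin{itemize}
\item[(S)] $\bar q<2$, and $(p_k)$ is arbitrary;
\item[(C)] $\bar q=2$ and $\bar p<\infty$.
\end{itemize}

\begin{proposition}\label{prop:NE}
Under {\rm(S)} or {\rm(C)}, almost surely only finitely many branchings occur in each bounded time interval.
\end{proposition}

A \emph{trace} is a pair $(\Lambda,\mu)$, where $\Lambda\subset\R$ is closed and $\mu$ is an integer-valued Radon measure on $\Lambda^c$. Its support is $S=\Lambda\cup\supp\mu$. A sequence $\mu_n$ converges \emph{m-weakly} to $(\Lambda,\mu)$ if $\mu_n(U)\to\infty$ for every open $U$ meeting $\Lambda$, and $\mu_n|_{\Lambda^c}\to\mu$ vaguely on $\Lambda^c$. Under (S), put $\kappa=\frac12\bc(2-\bar q)>0$. By \cite[Theorem 4]{LG96}, the equation
\begin{equation}\label{PDE}
\partial_tv=\tfrac12\partial_x^2v-\kappa v^2,\qquad v_t(x)\dd x\to(\Lambda,\mu)\ \text{ m-weakly as }t\downarrow0,
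\end{equation}
has a unique non-negative classical solution $v^{(\Lambda,\mu)}$. We identify $\nu\in\cN$ with the trace $(\emptyset,\nu)$.

Call $q$ \emph{even} if $q_k=0$ for all odd $k$. In that case only ordinary branchings with an even number of children change the parity of the population. Put
\[
a=2\bo\sum_{k\text{ even}}p_k,\qquad
\cI(\Lambda,\mu)=\int_0^1\|v^{(\Lambda,\mu)}_s\|_{L^1}\dd s,\qquad
\chi(\nu)=(-1)^{|\nu|}e^{-a\cI(\nu)}\quad(\nu\in\cN_{\rm f}).
\]
One should think of $\chi(\nu)$ as the parity of $\nu$, damped by the parity changes that occur while the system comes down. A bounded open interval $J$ is \emph{admissible} for $(\Lambda,\mu)$ if its endpoints lie outside $S$.

\begin{theorem}\label{thm:main}
Assume {\rm(S)}. Let $(\mu_n)$ be any sequence in $\cN_{\rm f}$, and let $Z^{(n)}$ be an SBBM started from $\mu_n$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $t_0>0$, $(Z^{(n)}_t)_{t\ge t_0}$ converges in law in the Skorokhod space $\mathbb D([t_0,\infty),\cN)$.
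\item[(b)] The sequence $\mu_n$ converges m-weakly to a trace $(\Lambda,\mu)$ and, if $q$ is even, the limit $\chi_J=\lim_n\chi(\mu_n|_J)$ exists for every admissible $J$.
\end{itemize}
Every sequence has a subsequence satisfying {\rm(b)}. The limit $(Z_t)_{t>0}$ is an $\cN$-valued c\`adl\`ag Markov process. Its law determines, and is determined by, $(\Lambda,\mu)$ together with, if $q$ is even, the numbers $\chi_J$. If $\Lambda=\emptyset$, the convergence also holds for $t_0=0$, with $Z_0=\mu$.
\end{theorem}

Write $F^r=\{x:\dist(x,F)\le r\}$, and use the convention $0\cdot\infty=0$.

\begin{corollary}\label{cor:BC}
Assume {\rm(S)} and fix a trace $(\Lambda,\mu)$. Then {\rm(a)} holds for every sequence converging m-weakly to $(\Lambda,\mu)$ if and only if either $q$ is not even, or $a\,\cI(\Lambda\cap J,\mu|_J)=\infty$ for every admissible $J$ meeting $\Lambda$. For a compact set $F$, we have $\cI(F,0)<\infty$ if and only if $\int_0^1\operatorname{Leb}(F^r)\,r^{-1}\dd r<\infty$.
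\end{corollary}

The last condition is the classical Beurling--Carleson condition on $F$. As an example, take binary branching with annihilation, $p_2=q_0=1$ and $\bo>0$. The systems started from $n\delta_0$ have different limits along even and odd $n$. The systems started from $n$ equally spaced points of $[0,1]$ converge.

As in \cite{HS25}, we say that CDI holds in $U$ if $Z_t(U)<\infty$ for all $t>0$ almost surely, and $Z_t(U)\to\infty$ in probability as $t\downarrow0$.

\begin{theorem}\label{thm:CDI}
Assume {\rm(S)}. Let $Z$ be any of the limits in Theorem \ref{thm:main}, with trace $(\Lambda,\mu)$ and support $S$. Let $U$ be an open interval.
\begin{itemize}
\item[(i)] If $U\cap S$ is unbounded, then almost surely $Z_t(U)=\infty$ for all $t>0$.
\item[(ii)] If $U\cap S$ is bounded, then almost surely $Z_t(U)<\infty$ for all $t>0$.
\item[(iii)] If $U\cap S$ is bounded and $\bar U\cap\Lambda=\emptyset$, then $\limsup_{t\downarrow0}\E Z_t(U)<\infty$, so CDI fails in $U$.
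\item[(iv)] If $U\cap S$ is bounded and $\bar U\cap\Lambda\ne\emptyset$, then CDI holds in $U$, and
\[
\Big(\int_Uv_t^{(\Lambda,\mu)}(x)\dd x\Big)^{-1}Z_t(U)\longrightarrow1\quad\text{in }L^1\text{ as }t\downarrow0.
\]
\end{itemize}
\end{theorem}

The critical case is decided by the condition
\begin{equation}\label{test}
\int_0^{1/2}\frac{z^3}{\Psi(z)^2}\dd z<\infty,
\end{equation}
which holds automatically under (S).

\begin{theorem}\label{thm:crit}
Assume {\rm(C)}.
\begin{itemize}
\item[(i)] Suppose that \eqref{test} holds. For each $t_0>0$, the laws of $(Z_t)_{t\ge t_0}$ under $\PP_\nu$, $\nu\in\cN_{\rm f}$, are tight in $\mathbb D([t_0,\infty),\cN)$. If moreover $q$ is not even and $\mu_n$ increases and converges m-weakly to $(\Lambda,\mu)$, then {\rm(a)} holds. The limit is a Markov process whose law depends only on $(\Lambda,\mu)$, and CDI holds in every bounded open set meeting $\Lambda$.
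\item[(ii)] Suppose that \eqref{test} fails and that $\mu_n$ converges m-weakly to a trace with $\Lambda\neq\emptyset$. Then $Z^{(n)}_t(U)\to\infty$ in probability as $n\to\infty$, for every $t>0$ and every non-empty open $U$.
\end{itemize}
\end{theorem}

Under (C) one has $\Psi(z)\asymp z^2\sum_kq_k\min(k^2,k/z)$ near $0$. So \eqref{test} fails if $q$ has finite variance. If $q_k\asymp k^{-3}(\log k)^b$, it holds exactly when $b>-1/2$.

\subsection{Perspectives}
\subsubsection{Discussion of assumptions}
The theorems for case (S) contain no hypothesis beyond subcriticality; in particular $\bar p=\infty$ is allowed. In case (C) we obtain less. We assume $\bar p<\infty$, we identify the limit only for increasing sequences and non-even $q$, and we give no CDI rate. The supercritical case $\bar q>2$ is not treated.

\subsubsection{Related work}
For $q_1=1$, Barnes, Mytnik and Sun \cite{BMS25} proved non-explosion and duality without moment conditions, and Koskela and Tough \cite{KT26} built on this to treat measurable drifts. We borrow from \cite{BMS25} the idea that a cluster born at one point comes down at an integrable rate. The monotone coupling used there is not available for general $q$.

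For instantaneous reactions without branching, entrance laws were classified by Hammer, Ortgiese and V\"ollering \cite{HOV21} and by Tribe and Zaboronski \cite{TZ26}. Parities of intervals also appear in those classifications.

Theorem \ref{thm:crit} rests on a dichotomy between extinction and positivity for a stochastic heat equation. Earlier sufficient conditions for positivity, or for compact support, are in \cite{Mue91,HKY24,CHT25}.

\subsubsection{Proof strategy: duality}
Following \cite{Tri95,BMS24,HS25}, we pass to the dual SPDE $u$ and apply It\^o's formula to $\exp\{-\ip{u_s}{v_{t-s}}\}$. The further ingredients are these.
\begin{itemize}
\item Duality makes first moments subadditive in the initial state. This replaces monotonicity and leads to a sharp first moment bound for arbitrary $(p_k)$ (Section \ref{sec:NE}).
\item Almost surely, if $u_t$ vanishes on a given compact set, then it vanishes near that set (Proposition \ref{prop:touch}). So the discontinuity of the dual function described in \cite[Section 1.3.5]{HS25} occurs with probability zero.
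\item For even $q$, the field $2-u$ behaves near $0$ like a super-Brownian motion with immigration at rate $a$. This produces $\chi$ (Lemma \ref{lem:parity}).
\item In the critical case we use two Lyapunov functions (Section \ref{sec:crit}). The first is a coarse-grained fractional moment, in the spirit of \cite{CV06,CCKK17}. The second is iterated over level crossings, as in \cite{Mue91}.
\end{itemize}

\section{The dual SPDE}\label{sec:dual}

Let $g_t$ be the heat kernel, $P_tf=g_t*f$ and $\ip f{f'}=\int ff'\dd x$. Put
\[
\rho(x)=(1+x^2)^{-2},\qquad\rho_F(x)=(1+\dist(x,F))^{-3}.
\]
Then $\rho*\rho\le C\rho$, $\rho*\rho_F\le C\rho_F$, $|\rho''|\le C\rho$, and $P_t\rho\le C\rho$ for $t\le1$. Constants $C,c>0$ may depend on the branching parameters and on the quantities fixed in a statement. They do not depend on the time, the initial function or the initial configuration in which an estimate is uniform.

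\subsection{Duality}
The functions $\Phi$ and $\Psi$ are continuous on $[0,2]$, vanish at $0$, and satisfy
\begin{equation}\label{basic}
|\Phi(z)|\le2\bo\one_{\{z>0\}},\qquad\Phi(z)\le\bo z,\qquad\Psi(z)\le\bc z(2-z).
\end{equation}
Also $\Phi\ge0$ on $[1,2]$, and $\Psi>0$ on $(0,1)$ by Jensen's inequality. We have $\Psi(1)=\bc q_0$ and $\Psi(2)=-2\bc\sum_{k\text{ odd}}q_k$. Let $z^*$ be the first zero of $\Psi$ in $[1,2]$. If $q$ is not even, then $z^*<2$. If $q$ is even, then $q_0>0$, $\Psi(2-z)=\Psi(z)$, $z^*=2$ and $\Phi(2)=a$.

For $f\in C(\R,[0,z^*])$, the equation
\begin{equation}\label{SPDE}
\partial_tu=\tfrac12\partial_x^2u-\Phi(u)+\sqrt{\Psi(u)}\,\dot W,\qquad u_0=f,
\end{equation}
has a jointly continuous $[0,z^*]$-valued weak solution. This standard fact uses only the continuity of the coefficients and their signs at $0$ and $z^*$; see \cite[Theorem 2.6]{Shi94} and \cite[Lemma 3.2]{HS25}. We write $\tP_f$ for the probability and $(\cF_t)$ for the filtration. In mild form,
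\begin{equation}\label{mild}
\begin{gathered}
u_t=P_tf-\int_0^tP_{t-s}\Phi(u_s)\dd s+D_t,\\
D_t(x)=\int_0^t\!\!\int g_{t-s}(x-y)\sqrt{\Psi(u_s(y))}\,W(\mathrm ds\,\mathrm dy).
\end{gathered}
\end{equation}
In particular $|u_t-P_tf|\le2\bo t+|D_t|$. All estimates below hold for every solution. They therefore also hold conditionally on $\cF_s$, with $u_s$ in place of $f$.

For a $[0,2]$-valued function $f$, put $H(f,\nu)=\prod_x(1-f(x))^{\nu(\{x\})}$. Every factor lies in $[-1,1]$, so
\begin{equation}\label{Hineq}
|H(f,\nu+\nu')-H(f,\nu)|\le1-H(f,\nu')\le\nu'(f),\qquad|H(f,\nu)-H(f',\nu)|\le\nu(|f-f'|).
\end{equation}
If $f$ is continuous with compact support, then $H(f,\cdot)$ is continuous on $\cN$.

The next identity is due to \cite{AT00} and \cite[Proposition 3.3]{HS25} under exponential moments. We give a proof that uses no moments.

\begin{proposition}\label{prop:dual}
If the SBBM started from $\nu\in\cN_{\rm f}$ does not explode, then
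\[
\E_\nu H(f,Z_t)=\tE_fH(u_t,\nu),\qquad t\ge0,\quad f\in C(\R,[0,z^*]).
\]
\end{proposition}

\begin{proof}
Put $h_t(\nu)=\tE_fH(u_t,\nu)$. For $\nu=\sum_{i\le n}\delta_{x_i}$, this is a bounded continuous function of $t$ and $\mathbf x=(x_i)$. Let $h^i_t$ be the mean value of $h_t$ just after an ordinary branching of particle $i$. Define $h^{ij}_t$ likewise for a catalytic branching of the pair $i,j$.

The semimartingales $s\mapsto P_{t-s}(1-u_s)(x_i)$ have drifts $P_{t-s}\Phi(u_s)(x_i)$. Their covariation densities are $\int g_{t-s}(x_i-y)g_{t-s}(x_j-y)\Psi(u_s(y))\dd y$. Apply It\^o's formula to their product and take expectations. Let $B=(B^i)_{i\le n}$ be independent Brownian motions from $\mathbf x$, with intersection local times $L^{ij}$. Under the measure $\frac12\mathbf E[\,\cdot\,\mathrm dL^{ij}_r]$, the time $r$ and the common position $y$ of $B^i,B^j$ have density $g_r(x_i-y)g_r(x_j-y)$. With $r=t-s$, the definitions of $\Phi$ and $\Psi$ thus give
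\[
h_t(\mathbf x)=\mathbf E\Big[h_0(B_t)+\bo\sum_i\int_0^t(h^i_{t-r}-h_{t-r})(B_r)\dd r
+\frac{\bc}2\sum_{i<j}\int_0^t(h^{ij}_{t-r}-h_{t-r})(B_r)\dd L^{ij}_r\Big].
\]
By the Markov property, $h_{t-r}(B_r)$ plus the two sums of integrals, taken up to time $r$, is a martingale. Put $A_r=n\bo r+\frac12\bc\sum_{i<j}L^{ij}_r$ and integrate $e^{-A_r}$ against this martingale. We obtain
\[
h_t(\mathbf x)=\mathbf E\Big[e^{-A_t}h_0(B_t)+\int_0^te^{-A_r}\Big(\bo\sum_ih^i_{t-r}(B_r)\dd r+\frac{\bc}2\sum_{i<j}h^{ij}_{t-r}(B_r)\dd L_r^{ij}\Big)\Big].
\]
Let $\tau_k$ be the $k$-th branching time. The last display says that $h_t(\nu)=\E_\nu h_{t-t\wedge\tau_k}(Z_{t\wedge\tau_k})$ for $k=1$. The strong Markov property extends this to every $k$. Let $k\to\infty$ and use $|h|\le1$.
\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that there is no explosion from any finite configuration. Write $M(\nu)=\E_\nu Z_t(f)$ for $f\ge0$. Then
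\begin{equation}\label{subadd}
M(\nu+\nu')\le M(\nu)+M(\nu'),\qquad M(\nu)\le M(\nu+\nu')+M(\nu').
\end{equation}
For closed $F$ and $f\in C(\R,[0,z^*])$,
\begin{equation}\label{poisson}
\tP_f(u_t\not\equiv0\text{ on }F)\le\sup\{\E_\nu Z_t(f):\nu\in\cN_{\rm f},\ \supp\nu\subset F\}.
\end{equation}
\end{lemma}

\begin{proof}
For bounded continuous $f\ge0$, duality, Fatou's lemma and \eqref{Hineq} give
\begin{equation}\label{linear}
\E_\nu Z_t(f)=\lim_{\epsilon\downarrow0}\epsilon^{-1}\tE_{\epsilon f}[1-H(u_t,\nu)].
\end{equation}
So \eqref{subadd} follows from \eqref{Hineq}. Being an inequality between intensity measures, it extends to Borel $f$.

For \eqref{poisson}, let $\pi$ be a finite measure with support $F$. Average the bound $\tE_f[1-H(u_t,\nu)]\le\E_\nu Z_t(f)$ over a Poisson configuration $\nu$ with intensity $n\pi$. The left side becomes $\tE_f[1-e^{-n\pi(u_t)}]$. Let $n\to\infty$.
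\end{proof}

\subsection{The profile equation}
Assume (S). We use the following facts from \cite{LG96,MV99}, in the form recorded in \cite[Section 2.1]{BMS24}.
\begin{itemize}
\item The solution of \eqref{PDE} is increasing in the trace.
\item If traces converge m-weakly, then the solutions converge pointwise. In particular $v^{(F^\epsilon,0)}\downarrow v^{(F,0)}$ as $\epsilon\downarrow0$, for compact $F$.
\item We have $v_t\le1/(\kappa t)$, and $v^{((-\infty,0],0)}_t(x)\le Ct^{-1}(1+x/\sqrt t)e^{-x^2/2t}$ for $x\ge0$.
\end{itemize}
The comparison principle gives $v^{\nu+\nu'}\le v^\nu+v^{\nu'}$. Hence, for any trace with support $S$,
\begin{equation}\label{gauss}
v_t(x)\le Ct^{-1}(1+d/\sqrt t)\,e^{-d^2/2t},\qquad d=\dist(x,S).
\end{equation}
If $S\subset[-R,R]$ and $t\le1$, it follows that
\begin{equation}\label{vrho}
v_t\le C_R\,t^{-1}\rho,\qquad\text{and}\qquad v_t(x)\le C_{R,d}\,t\rho(x)\ \text{ if }\dist(x,S)\ge d>0.
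\end{equation}
The Feynman--Kac formula and $\kappa v_t\le1/t$ give
\begin{equation}\label{FK}
P_hv_\delta\le(1+h/\delta)\,v_{\delta+h}.
\end{equation}

For $\nu\in\cN_{\rm f}$ and $t\le1$, put $N_s=\ip{u_s}{v^\nu_{t-s}}$ for $s<t$, and $N_t=\nu(u_t)$. Since $v^\nu_r\le P_r\nu$, this is a continuous semimartingale on $[0,t]$, with
\[
\mathrm dN_s=\big(\kappa\ip{u_s}{(v^\nu_{t-s})^2}-\ip{\Phi(u_s)}{v^\nu_{t-s}}\big)\dd s+\int v^\nu_{t-s}\sqrt{\Psi(u_s)}\,W(\mathrm ds\,\mathrm dy).
\]
For a smooth deterministic $\lambda_s>0$, the drift of $e^{-\lambda_sN_s}$ is therefore
\begin{equation}\label{ito}
\lambda_se^{-\lambda_sN_s}\Big[\big\langle\tfrac12\lambda_s\Psi(u_s)-\kappa u_s,(v^\nu_{t-s})^2\big\rangle+\big\langle\Phi(u_s)-(\lambda_s'/\lambda_s)u_s,v^\nu_{t-s}\big\rangle\Big].
\end{equation}
Take $\lambda_s=(\kappa/\bc)e^{\bo(s-t)}$, which is at most $1$. By \eqref{basic} the drift is then non-positive, so
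\begin{equation}\label{super}
\tE_f[e^{-N_s}\mid\cF_r]\le e^{-cN_r},\qquad0\le r\le s\le t\le1.
\end{equation}

Finally, $\Psi(z)/z\to2\kappa$ as $z\downarrow0$. So for each $\theta>1$ we can fix $\gamma=\gamma(\theta)\in(0,1)$ such that, for $0<z\le\gamma$,
\begin{equation}\label{gamma}
\theta^{-1}\le\frac{\Psi(z)}{2\kappa z}\le\theta,\qquad e^{-\theta z}\le1-z,\qquad\text{and, if $a>0$,}\quad\theta^{-1}\le\frac{\Phi(2-z)}a\le\theta.
\end{equation}

\section{Non-explosion and first moments}\label{sec:NE}

Suppose first that $\bo=0$. Along the branching times, the population size is a random walk with non-zero integer steps of mean $\bar q-2\le0$, stopped in $\{0,1\}$. It is a non-negative supermartingale, so it stops after finitely many steps. Thus there is no explosion when $\bo=0$. In general it suffices to show that finitely many ordinary branchings occur in bounded time.

Under (C), the process $e^{-\bo\bar pt}Z_t(\R)$, stopped at any $\tau_k$, is a supermartingale. So the expected number of ordinary branchings before $t$ is finite. This proves Proposition \ref{prop:NE} in case (C). Under (S) we need estimates for the dual equation.

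\subsection{Two preliminary estimates}
Both lemmas assume that, for some $t_*\in(0,1]$,
\begin{equation}\label{mean}
\tE_fu_s\le C(P_sf+\rho*f)\qquad\text{for all }s\le t_*\text{ and all }f.
\end{equation}
If $\bar p<\infty$ or $\bo=0$, then $|\Phi(z)|\le C_0z$ for some $C_0$, and \eqref{mild} gives $\tE_fu_s\le e^{C_0s}P_sf$. So \eqref{mean} holds in these cases. Lemma \ref{lem:point} will prove it in general.

\begin{lemma}\label{lem:sup}
Assume \eqref{mean}, and fix $R,\eta>0$. Then for $t\le t_*$,
\[
\tP_f\Big(\sup_{s\le t,\,|x|\le R}|D_s(x)|\ge\eta\Big)\le Ct\ip f\rho.
\]
\end{lemma}

\begin{proof}
Let $\Box=[0,t_*]\times[-R,R]$, and put $G(\zeta)=P_sf(x)+\rho*f(x)$ for $\zeta=(s,x)\in\Box$. Write $D(\zeta)-D(\zeta')=\iint k\sqrt{\Psi(u)}\dd W$, where $k$ is a difference of two heat kernels. By \cite[Lemma 6.2]{Shi94}, $\iint k^2\le C|\zeta-\zeta'|^{1/2}$. By \eqref{basic}, \eqref{mean} and $g_r^2\le r^{-1/2}g_r$,
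\[
\tE_f\iint k^2\Psi(u)\le C(G(\zeta)+G(\zeta')).
\]
Since $\Psi$ is bounded, the Burkholder--Davis--Gundy inequality gives
\[
\tE_f|D(\zeta)-D(\zeta')|^{22}\le C|\zeta-\zeta'|^5(G(\zeta)+G(\zeta')).
\]
Hence $\Gamma=\iint_{\Box^2}|D(\zeta)-D(\zeta')|^{22}|\zeta-\zeta'|^{-5}\dd\zeta\dd\zeta'$ has mean at most $C\int_\Box G\le C\ip f\rho$. The Garsia--Rodemich--Rumsey inequality in two dimensions gives $|D(\zeta)-D(\zeta')|^{22}\le C\Gamma|\zeta-\zeta'|$ on $\Box$. Since $D_0=0$, the supremum in the statement is at most $(C\Gamma t)^{1/22}$. Apply Markov's inequality.
\end{proof}

For the rest of this section assume (S). Given $R$ and $\theta$, let $\tau$ be the first time $s$ at which $\sup_{|x|\le R+1}u_s(x)\ge\gamma(\theta)$. If $f\le\gamma/4$ and $t$ is small, then \eqref{mild} and Lemma \ref{lem:sup} give
\begin{equation}\label{tau}
\tP_f(\tau\le t)\le Ct\ip f\rho.
\end{equation}

\begin{lemma}\label{lem:ito}
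Assume \eqref{mean}, and fix $R$ and $\theta>1$. Let $t$ be small, $f\le\gamma/4$ and $\supp\nu\subset[-R,R]$. Put
\[
\phi(s)=\tE_f[1-e^{-\theta N_s}],\qquad B_s=\ip{\one_{\{u_s>0\}}}{v^\nu_{t-s}}.
\]
Then both $\sup_{s\le t}\phi(s)$ and $\tE_f[1-H(u_t,\nu)]$ are at most
\[
\theta\ip f{v^\nu_t}+Ct\ip f\rho+2\bo\theta\int_0^t\tE_f[e^{-\theta N_s}B_s]\dd s.
\]
\end{lemma}

\begin{proof}
Use \eqref{ito} with $\lambda=\theta$. Before $\tau$, \eqref{gamma} gives $\kappa u-\frac\theta2\Psi(u)\le0$ on $[-R-1,R+1]$. Outside this interval, $(v^\nu_{t-s})^2\le C\rho$ by \eqref{vrho}. So before $\tau$ the drift of $1-e^{-\theta N_s}$ is at most $C\ip{u_s}\rho+2\bo\theta e^{-\theta N_s}B_s$. Also $\tE_f\ip{u_s}\rho\le C\ip f\rho$ by \eqref{mean}. This bounds $\tE_f[1-e^{-\theta N_{s\wedge\tau}}]$ as claimed. On $\{\tau>t\}$ we have $H(u_t,\nu)\ge e^{-\theta N_t}$. The event $\{\tau\le t\}$ is controlled by \eqref{tau}.
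\end{proof}

\subsection{Non-explosion}
Put $K_t=t^{-2/3}g_t+t\rho$. A direct computation gives, for $t\le1$,
\begin{equation}\label{KK}
\int_0^tK_s*K_{t-s}\dd s\le Ct^{1/3}K_t.
\end{equation}

\begin{lemma}\label{lem:point}
Proposition \ref{prop:NE} holds under {\rm(S)}. There is $t_*>0$ such that, for $t\le t_*$,
\begin{equation}\label{point}
\E_\nu Z_t(f)\le C\sum_{x\in\supp\nu}K_t*f(x),\qquad\tP_f(u_t(x)>0)\le CK_t*f(x).
\end{equation}
Moreover, \eqref{mean} holds.
\end{lemma}

\begin{proof}
\step1 Let $\E^0$ refer to the system with $\bo=0$. Lemma \ref{lem:ito} and \eqref{linear} give, for small $t$ and every $j\ge1$,
\[
\E^0_{j\delta_0}Z_t(f)\le2\ip f{v_t^{j\delta_0}}+Ct\ip f\rho.
\]
By \eqref{gauss}, $v_t^{j\delta_0}(x)\le Ct^{-2/3}g_t(x)$ for $|x|\le t^{1/3}$, and $v_t^{j\delta_0}(x)\le Ct\rho(x)$ otherwise. By translation invariance, there is a constant $C_1$ such that
\begin{equation}\label{cluster}
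\E^0_{j\delta_x}Z_t(f)\le C_1K_t*f(x)\qquad\text{for all }j\text{ and }x.
\end{equation}

\step2 Let $Z^{[m]}$ be the system in which ordinary branching is switched off after its $m$-th occurrence. Let $T_m$ and $X_m$ be the time and place of that occurrence. These systems do not explode, and we couple them so that $Z^{[m]}=Z^{[m-1]}$ before $T_m$.

At time $T_m$ the two configurations differ by a multiple of $\delta_{X_m}$. Afterwards both evolve without ordinary branching. So \eqref{subadd} for $\E^0$ and \eqref{cluster} give
\[
\E Z^{[m]}_t(f)\le\E Z_t^{[m-1]}(f)+C_1\E[K_{t-T_m}*f(X_m);\,T_m<t].
\]
The first $m$ ordinary branchings have intensity $\bo\one_{\{s\le T_m\}}Z^{[m-1]}_s(\mathrm dx)\dd s$. Summing the last inequality, we get
\[
\E Z^{[m]}_t(f)\le C_1\sum_{x\in\supp\nu}K_t*f(x)+C_1\bo\int_0^t\E Z_s^{[m-1]}(K_{t-s}*f)\dd s.
\]
By \eqref{KK} and induction on $m$, there is $t_*>0$, independent of $m$ and $\nu$, such that
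\[
\E Z_t^{[m]}(f)\le2C_1\sum_{x\in\supp\nu}K_t*f(x),\qquad t\le t_*.
\]

\step3 Take $f=1$. Then
\[
m\,\PP(T_m\le t_*)\le\bo\int_0^{t_*}\E Z_s^{[m-1]}(\R)\dd s\le C|\nu|.
\]
So there is no explosion by time $t_*$, and by the Markov property there is none at all. Fatou's lemma gives the first bound in \eqref{point}, and \eqref{poisson} gives the second. Finally, \eqref{mild} and \eqref{basic} give
\[
\tE_fu_s\le P_sf+C\int_0^sP_{s-r}(K_r*f)\dd r\le C(P_sf+\rho*f).\qedhere
\]
\end{proof}

\subsection{The first moment bound}
The next estimate is the main tool in case (S).

\begin{proposition}\label{prop:moment}
Fix $R$ and $\theta>1$. There are $t_1>0$ and $C$ such that, for $t\le t_1$, $f\ge0$ and $\nu\in\cN_{\rm f}$ supported in $[-R,R]$,
\[
\E_\nu Z_t(f)\le\theta\ip f{v_t^\nu}+Ct\ip f\rho.
\]
\end{proposition}

\begin{proof}
We bound the integral in Lemma \ref{lem:ito}. Fix $s\in(0,t)$, and put $\delta=t-s$, $h=s\wedge\delta$ and $N=N_{s-h}$. By \eqref{FK} and \eqref{vrho},
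\[
K_h*v^\nu_\delta\le2h^{-2/3}v^\nu_{\delta+h}+C\rho.
\]
Applying \eqref{point} from time $s-h$, we obtain
\[
\tE_f[B_s\mid\cF_{s-h}]\le C\ip{u_{s-h}}{K_h*v^\nu_\delta}\le Ch^{-2/3}N+C\ip{u_{s-h}}\rho.
\]
On the other hand, $B_s\le C/h$ by \eqref{vrho}. So \eqref{super} gives
\[
\tE_f[e^{-\theta N_s}B_s\mid\cF_{s-h}]\le Ch^{-1}e^{-cN}.
\]
Now observe that
\[
\min\{h^{-2/3}N,\ h^{-1}e^{-cN}\}\le Ch^{-3/4}(1-e^{-\theta N}).
\]
For $N\le1$ this follows from the first entry. For $N>1$ it follows from $\min\{x,y\}\le x^{3/4}y^{1/4}$. Therefore
\[
\tE_f[e^{-\theta N_s}B_s]\le Ch^{-3/4}\phi(s-h)+C\ip f\rho.
\]
The integral in Lemma \ref{lem:ito} is thus at most $Ct^{1/4}\sup_{s\le t}\phi(s)+Ct\ip f\rho$. Since $\phi\le1$, the term with $\sup\phi$ can be absorbed when $t$ is small. This gives
\[
\tE_f[1-H(u_t,\nu)]\le(1-Ct^{1/4})^{-1}\big(\theta\ip f{v_t^\nu}+Ct\ip f\rho\big).
\]
Apply \eqref{linear}. As $\theta>1$ is arbitrary, the proposition follows.
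\end{proof}

\begin{corollary}\label{cor:global}
Fix $T,d>0$. Let $t\le T$ and $f\ge0$, and let $\nu\in\cN_{\rm f}$ be supported in a closed set $F$. Then
\[
\E_\nu Z_t(f)\le Ct^{-1}\ip f{\rho_F},\qquad\text{and}\qquad\E_\nu Z_t(f)\le Ct\ip f{\rho_F}\ \text{ if }\dist(\supp f,F)\ge d.
\]
\end{corollary}

\begin{proof}
For small $t$, split $\nu$ into its restrictions to the intervals $[j,j+1)$. Apply \eqref{subadd}, Proposition \ref{prop:moment} and \eqref{vrho}. The sum of $\rho(\cdot-j)$ over the intervals meeting $F$ is at most $C\rho_F$, so both bounds follow.

For $s\le t_*$ bounded away from $0$, \eqref{point} gives $\E_\nu Z_s(f)\le C\nu(\rho*f)$. The Markov property and $\rho*\rho_F\le C\rho_F$ then extend the bounds to $t\le T$ in finitely many steps.
\end{proof}

\begin{lemma}\label{lem:max}
Fix $\varphi\in C_b^2(\R,[0,1])$ vanishing outside a closed set $A$. For $0\le t_0<T$ and $L,M\ge1$,
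\[
\PP_\nu\Big(\sup_{t_0\le t\le T}Z_t(\varphi)>M\Big)\le\frac{\E_\nu Z_{t_0}(A)}M+C\Big(\frac LM+\sum_{k>L}p_k\Big)\int_{t_0}^T\E_\nu Z_s(A)\dd s.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time after $t_0$ at which an ordinary branching in $A$ produces more than $L$ children. Then
\[
\PP_\nu(\sigma\le T)\le\bo\sum_{k>L}p_k\int_{t_0}^T\E_\nu Z_s(A)\dd s.
\]
Let $Y_t=Z_t(\varphi)$ for $t<\sigma$, and $Y_t=Z_{\sigma-}(\varphi)$ afterwards. Catalytic jumps have non-positive mean. So It\^o's formula shows that $Y_t-CL\int_{t_0}^tZ_s(A)\dd s$ is a local supermartingale. Stop it when $Y\ge0$ first exceeds $M$, and use Fatou's lemma.
\end{proof}

\section{Probabilistic estimates for the dual SPDE}

Assume (S). By \eqref{poisson} and Corollary \ref{cor:global}, if $F$ is closed and $\dist(\supp f,F)\ge d$, then
\begin{equation}\label{support}
\tP_f(u_t\not\equiv0\text{ on }F)\le Ct\ip f{\rho_F},\qquad t\le T.
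\end{equation}
Taking $F=\{|x|\ge R\}$ and letting $R\to\infty$, we see that $u_t$ has compact support almost surely whenever $f$ does.

\begin{proposition}\label{prop:touch}
Let $F$ be compact, $t>0$ and $f\in C(\R,[0,z^*])$. Almost surely, if $u_t=0$ on $F$, then $F\cap\supp u_t=\emptyset$.
\end{proposition}

\begin{proof}
We may assume that $F\ne\emptyset$. Put $\xi_\delta=\ip{u_{t-\delta}}{v^{(F,0)}_\delta}$. Choose $\nu_n$ supported in $F$ and converging m-weakly to $(F,0)$. Apply \eqref{super} from time $t-\delta$ and let $n\to\infty$. This gives
\[
\tP_f(u_t=0\text{ on }F\mid\cF_{t-\delta})\le e^{-c\xi_\delta}.
\]
By \eqref{poisson} and Proposition \ref{prop:moment}, for small $\delta$ and $\epsilon\le1$,
\[
\tP_f(u_t\not\equiv0\text{ on }F^\epsilon\mid\cF_{t-\delta})\le2\ip{u_{t-\delta}}{v_\delta^{(F^\epsilon,0)}}+C\delta.
\]
Letting $\epsilon\downarrow0$, we get
\[
\tP_f(F\cap\supp u_t\ne\emptyset\mid\cF_{t-\delta})\le2\xi_\delta+C\delta.
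\]
Now let $\delta\downarrow0$ along a sequence. By continuity, $u_t$ is measurable with respect to $\sigma(\bigcup_{s<t}\cF_s)$. So L\'evy's zero-one law applies to both events. On $\{u_t=0\text{ on }F\}$, the first bound forces $\xi_\delta\to0$. The last bound then shows that the indicator of $\{F\cap\supp u_t\neq\emptyset\}$ vanishes there.
\end{proof}

Suppose that $q$ is even, and put $y=2-u$. Then
\begin{equation}\label{flip}
H(u_t,\nu)=(-1)^{|\nu|}H(y_t,\nu),\qquad\partial_ty=\tfrac12\partial_x^2y+\Phi(2-y)-\sqrt{\Psi(y)}\,\dot W.
\end{equation}
If $a=0$, then $\Phi(2-y)=-\Phi(y)$. So $y$ also solves \eqref{SPDE}, and \eqref{support} and Proposition \ref{prop:touch} apply to it. If $a>0$, we use the following lemma instead.

\begin{lemma}\label{lem:parity}
Let $q$ be even and $a>0$. For each $\epsilon>0$ there is $\gamma\in(0,1)$ with the following property. If $O$ is a bounded open set and $F\subset O$ is compact, then
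\[
\limsup_{\delta\downarrow0}\ \sup\Big|\tE H(y_\delta,\nu)-\exp\Big\{-\ip{y_0}{v^\nu_\delta}-a\int_0^\delta\|v_s^\nu\|_{L^1}\dd s\Big\}\Big|\le\epsilon.
\]
The supremum is over all $\nu\in\cN_{\rm f}$ supported in $F$ and all $y_0\in C(\R,[0,2])$ with $y_0\le\gamma/2$ on $O$.
\end{lemma}

\begin{proof}
Choose $\theta>1$ with $\sup_{x\ge0}(e^{-x/\theta^2}-e^{-\theta^2x})\le\epsilon$, and let $\gamma=\gamma(\theta)$. Choose $d>0$ with $F^{2d}\subset O$. Let $\sigma$ be the first time at which $y$ reaches $\gamma$ somewhere on $F^d$. By \eqref{mild} and Lemma \ref{lem:sup}, $\tP(\sigma\le\delta)\to0$ uniformly as $\delta\downarrow0$. Put
\[
Y^\pm_s=\theta^{\pm1}\ip{y_s}{v^\nu_{\delta-s}}+\theta^{\pm2}a\int_0^{\delta-s}\|v^\nu_r\|_{L^1}\dd r.
\]
As in \eqref{ito}, the drift of $e^{-Y^\pm_s}$ is
\[
\theta^{\pm1}e^{-Y_s^\pm}\Big[\big\langle\tfrac12\theta^{\pm1}\Psi(y_s)-\kappa y_s,(v^\nu_{\delta-s})^2\big\rangle+\big\langle\theta^{\pm1}a-\Phi(2-y_s),v^\nu_{\delta-s}\big\rangle\Big].
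\]
Before $\sigma$, both integrands have sign $\pm$ on $F^d$, by \eqref{gamma}. The integrals over the complement of $F^d$ are bounded, by \eqref{vrho}. On $\{\sigma>\delta\}$ we have $e^{-Y^+_\delta}\le H(y_\delta,\nu)\le e^{-Y^-_\delta}$. Therefore, uniformly,
\[
e^{-Y_0^+}-o(1)\le\tE H(y_\delta,\nu)\le e^{-Y_0^-}+o(1).
\]
The choice of $\theta$ finishes the proof.
\end{proof}

\section{Existence: Proof of Theorem \ref{thm:main}}\label{sec:exist}

Assume (S). If $\mu_n\to(\Lambda,\mu)$ m-weakly and $w\in C(\R,[0,2])$, then the definition of m-weak convergence gives:
\begin{itemize}
\item[(E1)] $H(w,\mu_n)\to0$ if $0<w(x)<2$ for some $x\in\Lambda$;
\item[(E2)] $H(w,\mu_n)\to H(w,\mu)$ if $\supp w$ is compact and disjoint from $\Lambda$.
\end{itemize}
The measures $\mu_n$ are integer-valued, so they eventually vanish on each compact set disjoint from $S$.

An \emph{admissible set} is a finite, possibly empty, union $J$ of admissible intervals with disjoint closures. For such $J$, the measures $\mu_n|_J$ are eventually supported in a fixed compact subset of $J$. Moreover, $\mu_n|_J$ and $\mu_n|_{J^c}$ converge m-weakly to the corresponding restrictions of $(\Lambda,\mu)$.

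\subsection{Convergence of the one-dimensional distributions}

\begin{proposition}\label{prop:one}
If {\rm(b)} holds, then $\E H(f,Z^{(n)}_t)$ converges for every $t>0$ and $f\in C_c(\R,[0,1])$.
\end{proposition}

\begin{proof}
By duality, the quantity to be studied is $\tE_fH(u_t,\mu_n)$.

\step1 By \eqref{support}, $u_t$ has compact support. Apply Proposition \ref{prop:touch} to the sets $\Lambda\cap[r,r']$ with $r,r'$ rational. Almost surely on the event
\[
E=\{u_t(x)\in\{0,2\}\text{ for all }x\in\Lambda\},
\]
no point of $\Lambda\cap\{u_t=0\}$ belongs to $\supp u_t$. Off $E$, we have $H(u_t,\mu_n)\to0$ by (E1).

If $q$ is not even, then $u_t\le z^*<2$, and (E2) applies on $E$. So $H(u_t,\mu_n)$ converges almost surely, and the proof is complete in this case.

\step2 From now on $q$ is even. We claim that $\chi(\mu_n|_J)$ converges for every admissible set $J=\bigcup_iJ_i$. Write $v^i=v^{\mu_n|_{J_i}}$. For times at most $1$,
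\[
0\le\sum_iv^i-v^{\mu_n|_J}\le\sum_iv^i-\max_iv^i\le C\rho.
\]
The last inequality holds by \eqref{vrho}, since each point is close to at most one $J_i$. By dominated convergence, $\sum_i\cI(\mu_n|_{J_i})-\cI(\mu_n|_J)$ has a finite limit. This proves the claim.

\step3 Fix $\epsilon>0$. Let $\gamma$ be given by Lemma \ref{lem:parity} if $a>0$, and let $\gamma=1/2$ otherwise. For an admissible set $J$ with rational endpoints, put
\[
E_J=\{y_t<\gamma/2\text{ on }\bar J\}\cap\{(\Lambda\setminus J)\cap\supp u_t=\emptyset\}.
\]
These countably many events cover $E$ almost surely. Indeed, on $E$ the compact set $\Lambda\cap\{u_t=2\}$ is covered by finitely many components of the bounded open set $\{y_t<\gamma/2\}$. The endpoints of these components lie outside $\Lambda$. So we can shrink the components slightly to admissible intervals with rational endpoints, and Step 1 deals with the rest of $\Lambda$.

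Replace the events $E_J\cap E$ by disjoint subevents in $\sigma(u_t)$ with the same union, still denoted $E_J$. Fix $J$ and put $\nu_n=\mu_n|_J$. By \eqref{flip},
\[
H(u_t,\mu_n)=H(u_t,\mu_n|_{J^c})\,(-1)^{|\nu_n|}H(y_t,\nu_n).
\]
By (E2), $\one_{E_J}H(u_t,\mu_n|_{J^c})$ converges almost surely. Call the limit $G$.

\step4 Suppose that $a=0$. Then $(-1)^{|\nu_n|}=\chi(\nu_n)$ is eventually constant. On $E_J$, the field $y_t$ vanishes on the compact set $\Lambda\cap J$. By Proposition \ref{prop:touch} it vanishes near this set. So $H(y_t,\nu_n)$ converges almost surely on $E_J$, by (E2) after multiplying $y_t$ by a cut-off function. Hence $H(u_t,\mu_n)$ converges almost surely.

\step5 Suppose that $a>0$. Put
\[
G_\delta=\tE_f[G\mid\cF_{t-\delta}]\,\one_{\{y_{t-\delta}\le\gamma/2\text{ on }J\}}.
\]
Then $G_\delta\to G$ in $L^1$ as $\delta\downarrow0$. Apply Lemma \ref{lem:parity} from time $t-\delta$. For large $n$, the quantity $\tE_f[G_\delta(-1)^{|\nu_n|}H(y_t,\nu_n)]$ differs from
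\[
\chi(\nu_n)\,\tE_f\Big[G_\delta\exp\Big\{-\ip{y_{t-\delta}}{v^{\nu_n}_\delta}+a\int_\delta^1\|v^{\nu_n}_s\|_{L^1}\dd s\Big\}\Big]
\]
by at most $(\epsilon+o(1))\tE_f|G_\delta|$. Here $o(1)\to0$ as $\delta\downarrow0$, uniformly in $n$. For fixed $\delta$, the displayed expression converges as $n\to\infty$. This follows from Step 2, the stability of \eqref{PDE}, and \eqref{vrho}.

Let $\delta\downarrow0$. The upper and lower limits of $\tE_f[H(u_t,\mu_n);E_J]$ then differ by at most $2\epsilon\,\tP_f(E_J)$. Sum over $J$, and let $\epsilon\downarrow0$.
\end{proof}

\subsection{Skorokhod convergence}\label{ss:sk}
Let $\mathfrak K$ be the class of compact subsets of $\cN$. Put $h^f_t(\nu)=\tE_fH(u_t,\nu)$ for $f\in C_c(\R,[0,1])$. We use two properties.
\begin{itemize}
\item[(A)] For $\cK\in\mathfrak K$ and $T>0$, the map $(t,\nu)\mapsto h^f_t(\nu)$ is continuous on $[0,T]\times\cK$.
\item[(B)] For $0<t_0<T$ and $\epsilon>0$, there is $\cK\in\mathfrak K$ such that $\PP_\nu(Z_t\in\cK\text{ for all }t\in[t_0,T])\ge1-\epsilon$ for every $\nu\in\cN_{\rm f}$.
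\end{itemize}
To prove (A), let $\zeta_R\in C_c(\R,[0,1])$ equal $1$ on $[-R,R]$. The map $(t,\nu)\mapsto\tE_fH(\zeta_Ru_t,\nu)$ is continuous by bounded convergence. By \eqref{support}, it converges uniformly to $h^f_t(\nu)$ as $R\to\infty$. Property (B) follows from Corollary \ref{cor:global} and Lemma \ref{lem:max}, applied to a sequence of cut-off functions; choose first $L$ and then $M$ large.

\begin{proposition}\label{prop:path}
Properties {\rm(A)} and {\rm(B)} imply that every sequence $(Z^{(n)})$ is tight in $\mathbb D([t_0,\infty),\cN)$ for each $t_0>0$. If in addition $\E H(f,Z_t^{(n)})$ converges for all $t>0$ and $f\in C_c(\R,[0,1])$, then {\rm(a)} holds. The limit is a Markov process whose transition kernels satisfy $\int H(f,\nu')\mathscr Q_t(\nu,\mathrm d\nu')=h^f_t(\nu)$.
\end{proposition}

\begin{proof}
The functions $H(f,\cdot)$ include the Laplace functionals, so they are convergence determining \cite[Theorem 4.11]{Kal17}. Suppose that finite measures $\nu_n\in\cK$ converge to $\nu$, and that $\delta_n\to0$. By (A), $h^f_{\delta_n}(\nu_n)\to H(f,\nu)$. So $Z_{\delta_n}$ under $\PP_{\nu_n}$ converges to $\nu$ in probability. By compactness, for a metric $d_\cN$ on $\cN$ and every $\eta>0$,
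\[
\lim_{\delta\downarrow0}\ \sup_{\nu\in\cK\cap\cN_{\rm f}}\PP_\nu(d_\cN(Z_\delta,\nu)>\eta)=0.
\]
With (B) and the strong Markov property, this gives Aldous' condition. Tightness follows \cite[Theorems 3.7.2 and 3.8.6]{EK86}, and limit points have no fixed discontinuities.

For $\nu\in\bigcup\mathfrak K$, the laws of $Z_t$ under $\PP_{\nu|_{[-R,R]}}$ converge as $R\to\infty$, by (A) and (B). Their limit defines $\mathscr Q_t(\nu,\cdot)$. The one-dimensional distributions of $Z^{(n)}$ converge by hypothesis and (B). For $t_1<\dots<t_m$, duality gives
\[
\E\prod_{i\le m}H(f_i,Z^{(n)}_{t_i})=\E\Big[h^{f_m}_{t_m-t_{m-1}}(Z^{(n)}_{t_{m-1}})\prod_{i<m}H(f_i,Z^{(n)}_{t_i})\Big].
\]
By (A), (B) and induction on $m$, the right side converges, and the identity passes to the limit. So the finite-dimensional distributions converge to those of a Markov process with kernels $\mathscr Q_t$. The limits for different $t_0$ are consistent.
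\end{proof}

Propositions \ref{prop:one} and \ref{prop:path} show that (b) implies (a).

Suppose now that $\Lambda=\emptyset$, and let $A$ be compact. Split $\mu_n$ into its restrictions to $A^1$ and to its complement. The first part has bounded mass. So \eqref{subadd}, \eqref{point} and Corollary \ref{cor:global} give $\sup_n\E Z^{(n)}_s(A)\le Cs^{-2/3}$ for $0<s\le T$. Lemma \ref{lem:max} then gives (B) with $t_0=0$ for this sequence. The same proof yields convergence in $\mathbb D([0,\infty),\cN)$.

\subsection{Classification of the limits}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
\step1 \emph{Subsequences.} Given any sequence, pass to a subsequence along which $\mu_n(I)$ converges in $[0,\infty]$ for every rational open interval $I$. Let $\Lambda$ be the set of points such that this limit is infinite for every $I$ containing them. The masses are locally bounded on $\Lambda^c$, so a further subsequence converges m-weakly. A second diagonal argument makes $\chi(\mu_n|_J)\in[-1,1]$ converge for all admissible $J$ with rational endpoints. Any admissible interval can be replaced by one with rational endpoints without changing $\mu_n|_J$ for large $n$. So (b) holds along a subsequence.

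\step2 \emph{The data determine the law.} If two sequences satisfy (b) with the same data, so does the interlaced sequence. Hence their limits agree.

\step3 \emph{The law determines $(\Lambda,\mu)$.} Let $f\in C_c(\R,[0,1))$. If $f(x)>0$ for some $x\in\Lambda$, then (E1) gives
\[
\E H(f,Z_t)\le\tP_f(u_t(x)\in\{0,2\})\longrightarrow0\qquad(t\downarrow0).
\]
If $\supp f\subset\Lambda^c$, then by \eqref{support}, with probability $1-O(t)$, $u_t$ is supported in a fixed compact subset of $\Lambda^c$. So (E2) gives $\E H(f,Z_t)\to H(f,\mu)>0$. These limits identify $\Lambda$ and $\mu$.

\step4 \emph{The law determines $\chi_J$.} Let $q$ be even, let $J$ be an admissible interval, and put $\nu_n=\mu_n|_J$. Choose $f\in C_c(J,[0,2])$ equal to $2$ near the compact set $S\cap J$. By \eqref{support} and \eqref{flip}, uniformly in $n$,
\[
\tE_fH(u_t,\mu_n)=(-1)^{|\nu_n|}\tE_fH(y_t,\nu_n)+O(t).
\]
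Uniformly in large $n$, as $t\downarrow0$,
\[
\tE_fH(y_t,\nu_n)=\exp\Big\{-a\int_0^t\|v_s^{\nu_n}\|_{L^1}\dd s\Big\}+o(1).
\]
For $a>0$ this follows from Lemma \ref{lem:parity} and \eqref{vrho}. For $a=0$ it follows from \eqref{support} applied to $y$. Letting $n\to\infty$, we get
\[
\E H(f,Z_t)=\chi_J\exp\Big\{a\int_t^1\|v_s^{(\Lambda\cap J,\mu|_J)}\|_{L^1}\dd s\Big\}+o(1)\qquad(t\downarrow0).
\]
This identifies $\chi_J$ if $a\,\cI(\Lambda\cap J,\mu|_J)<\infty$. Otherwise $\chi_J=0$, by Fatou's lemma.

\step5 Suppose that (a) holds. By Steps 3 and 4, all subsequences satisfying (b) have the same data. By Step 1, the whole sequence satisfies (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BC}]
Only even $q$ needs an argument. Let $J$ be admissible. If $J$ misses $\Lambda$, then $|\mu_n|_J|$ is eventually constant, and $\chi(\mu_n|_J)$ converges by dominated convergence. If $a\,\cI(\Lambda\cap J,\mu|_J)=\infty$, then $\chi(\mu_n|_J)\to0$ by Fatou's lemma. This proves sufficiency.

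Conversely, suppose that $x\in\Lambda\cap J$ and $a\,\cI(\Lambda\cap J,\mu|_J)<\infty$. Take an increasing sequence converging to $(\Lambda,\mu)$. Add $\delta_x$ to some of its terms so that the parity of $\mu_n(J)$ alternates. By monotonicity of \eqref{PDE}, $|\chi(\mu_n|_J)|$ is bounded away from $0$. So (b) fails.

For the last claim, scaling and monotonicity give $v_s^{(F,0)}\ge c/s$ on $F^{\sqrt s}$. Combine this with \eqref{gauss} and $\operatorname{Leb}(F^{jr})\le j\operatorname{Leb}(F^r)$. We get $\|v_s^{(F,0)}\|_{L^1}\asymp s^{-1}\operatorname{Leb}(F^{\sqrt s})$. Now substitute $r=\sqrt s$.
\end{proof}

\section{Coming down from infinity: Proof of Theorem \ref{thm:CDI}}

Restricting $\mu_n$ to $S^1$ does not change the data in (b). So we may assume that $\supp\mu_n\subset S^1$. If $U\cap S$ is bounded, then $\int_{U^1}\rho_{S^1}<\infty$.

\begin{proof}[Proof of {\rm(ii)}]
Choose $\varphi\in C^2_b$ with $\one_U\le\varphi\le\one_{U^1}$. By Corollary \ref{cor:global} and Lemma \ref{lem:max}, the variables $\sup_{t_0\le t\le T}Z_t^{(n)}(U)$ are tight. The map $\omega\mapsto\sup_{t_0<t<T}\omega_t(U)$ is lower semicontinuous on the Skorokhod space. So $\sup_{t_0<t<T}Z_t(U)<\infty$ almost surely, for all $0<t_0<T$.
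\end{proof}

\begin{proof}[Proof of {\rm(i)}]
\step1 Fix $L$ and $k$, and put $U_L=U\setminus[-L,L]$. Choose distinct points $x_1,\dots,x_k\in S$ with $[x_j-1,x_j+1]\subset U_L$. Choose $f\in C_c(U_L,[0,1/2])$ equal to $1/2$ on these intervals. Every neighbourhood of $x_j$ eventually contains an atom of $\mu_n$. So duality gives
\[
\PP(Z_t(U_L)=0)\le\E H(f,Z_t)\le\tE_f\prod_{j\le k}|1-u_t(x_j)|.
\]
The Burkholder--Davis--Gundy inequality gives $\tE_f|D_t(x)|^8\le Ct^2$. By \eqref{mild}, for small $t$,
\[
\tP_f(|u_t(x_j)-\tfrac12|>\tfrac14)\le Ct^2.
\]
By Markov's inequality, outside an event of probability $2Ct^2$, at least half of the factors are at most $3/4$. Let $k\to\infty$ and then $L\to\infty$. We get $\PP(Z_t(U)<\infty)\le2Ct^2$ for small $t$, uniformly over all traces with $U\cap S$ unbounded.

A measure $\nu\in\cN$ has $\nu(U)=\infty$ exactly when $U\cap\supp\nu$ is unbounded. Applying the Markov property at the times $jt/m$, we get $\PP(Z_t(U)<\infty)\le2Ct^2/m$ for large $m$. So $Z_t(U)=\infty$ almost surely, for each fixed $t>0$.

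\step2 We conclude as in \cite[Section 6]{HS25}. By (A), the kernels $\mathscr Q_t$ preserve bounded continuous functions. So the c\`adl\`ag process $Z$ is strong Markov. Let $T=\inf\{t\ge1/k:Z_t(U)\le k\}$. On $\{T<\infty\}$ we have $Z_T(U)\le k$, by right-continuity and lower semicontinuity. Then (ii) gives $Z_t(U)<\infty$ for all $t>T$. This contradicts Step 1 at rational times. Hence $T=\infty$ almost surely, for every $k$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)} and {\rm(iv)}]
Put $I_t=\int_Uv_t^{(\Lambda,\mu)}\dd x$. By \cite[Lemma 6.1]{HS25}, which concerns only \eqref{PDE}, $I_t$ is finite. As $t\downarrow0$, it stays bounded if $\bar U\cap\Lambda=\emptyset$, and tends to infinity otherwise.

Choose $R$ with $U^2\cap S\subset(-R+1,R-1)$. Put $\mu_n'=\mu_n|_{[-R,R]}$ and $\mu_n''=\mu_n-\mu_n'$. Then $\supp\mu_n''$ is at distance at least $1$ from $U$. Fix $\theta>1$.

\step1 Let $f\in C_c(U,[0,1])$ and let $t$ be small. By \eqref{subadd}, Proposition \ref{prop:moment} and Corollary \ref{cor:global},
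\[
\E Z^{(n)}_t(f)\le\theta\ip f{v_t^{\mu_n}}+Ct.
\]
Let $n\to\infty$ and then $f\uparrow\one_U$. This gives $\E Z_t(U)\le\theta I_t+Ct$, which proves (iii). In case (iv), it shows that $X_t=Z_t(U)/I_t$ satisfies $\limsup_{t\downarrow0}\E X_t\le1$.

\step2 In case (iv), put $\eta=1-e^{-1/I_t}$, which is at most $\gamma/4$ for small $t$. Let $f\in C_c(U,[0,\eta])$. Use \eqref{ito} with $\nu=\mu'_n$ and $\lambda_s=\theta^{-1}e^{\bo(s-t)}$. By \eqref{basic}, \eqref{gamma} and \eqref{vrho}, the drift is at most $C$ before $\tau$. On $\{\tau>t\}$ we have $|H(u_t,\mu_n)|\le e^{-N_t}$. So \eqref{tau} gives
\[
\E H(f,Z_t^{(n)})\le\exp\{-\lambda_0\ip f{v_t^{\mu_n'}}\}+Ct.
\]
Also $v^{\mu_n'}\ge v^{\mu_n}-v^{\mu_n''}$, and $\int_Uv_t^{\mu_n''}\dd x\le C$ by \eqref{gauss}. Let $n\to\infty$ and then $f\uparrow\eta\one_U$. We obtain
\[
\E e^{-X_t}\le\exp\{-\theta^{-1}e^{-\bo t}\eta(I_t-C)\}+Ct.
\]
Since $\eta I_t\to1$ and $\theta$ is arbitrary, $\limsup_{t\downarrow0}\E e^{-X_t}\le e^{-1}$.

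\step3 Put $\psi(x)=e^{-x}-e^{-1}+e^{-1}(x-1)$. Steps 1 and 2 give $\limsup_{t\downarrow0}\E\psi(X_t)\le0$. For $x\ge0$ we have $\psi(x)\ge c\min\{|x-1|,|x-1|^2\}$. Hence $X_t\to1$ in $L^1$. Together with (ii) and $I_t\to\infty$, this gives CDI.
\end{proof}

\section{The critical case: Proof of Theorem \ref{thm:crit}}\label{sec:crit}

Assume (C). Then $|\Phi(z)|\le C_0z$ and $\tE_fu_s\le e^{C_0s}P_sf$. In particular, the zero function is absorbing and Lemma \ref{lem:sup} applies.

Let $G(w)=\sum_kq_kw^k$ and $V(z)=\Psi(z)/z^2$. Taylor's formula gives
\[
V(z)=\bc\Big(\int_0^1(1-s)G''(1-sz)\dd s-1\Big),
\]
so $V$ is non-increasing on $(0,1]$. Since $q_2=0$, we have $G''(1-)>2$. So $\Psi$ is convex on $[0,\gamma]$ for some $\gamma\in(0,1)$, which we now fix.

Put $h_k=2^k$. Substitute $z=e^{-h}$ in \eqref{test} and use Cauchy condensation. For any fixed $b>0$,
\begin{equation}\label{series}
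\eqref{test}\text{ holds}\quad\Longleftrightarrow\quad\sum_k\frac{h_k}{V(e^{-bh_k})^2}<\infty.
\end{equation}

\subsection{Extinction}

\begin{proposition}\label{prop:ext}
If \eqref{test} holds, then $\tP_{\epsilon\rho}(u_t\equiv0)\to1$ as $\epsilon\downarrow0$, for every $t>0$.
\end{proposition}

\begin{proof}
We may assume that $t$ is small. Let $\tau$ now be the first time at which $\sup_{x\in\R}u_s(x)\ge\gamma$. Summing Lemma \ref{lem:sup} over unit intervals gives $\tP_{\epsilon\rho}(\tau\le t)\le C\epsilon$ for small $\epsilon$.

\step1 \emph{A fractional moment.} For $\ell\in(0,1]$ and $j\in\mathbb Z$, put
\[
X_j=\int\frac{u_s(y)}{\cosh(y/\ell-j)}\dd y,\qquad m_j=\int_{j\ell}^{(j+1)\ell}u_s(y)\dd y,\qquad F_\ell(s)=\sum_jX_j^{1/2}.
\]
We have $e^{-1}m_j\le X_j\le C\sum_ie^{-|i-j|}m_i$. So $F_\ell\asymp\sum_jm_j^{1/2}$, with absolute constants. Consequently
\begin{equation}\label{Ffacts}
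\ip{u_s}1\le CF_\ell(s)^2,\qquad F_{\ell'}(s)\le C(\ell/\ell')F_\ell(s)\quad\text{for }\ell'\le\ell.
\end{equation}
H\"older's inequality gives $\sum_jm_j^{1/2}\le(\sum_jm_j^2X_j^{-3/2})^{1/4}F_\ell^{3/4}$. Hence
\begin{equation}\label{holder}
\sum_jm_j^2X_j^{-3/2}\ge cF_\ell.
\end{equation}

Suppose that $s<\tau$ and that $V(m_j/\ell)\ge w$ for all $j$ with $m_j>0$. The drift of $X_j$ is at most $C\ell^{-2}X_j$. By Jensen's inequality, its quadratic variation has density at least $c\,\ell\,\Psi(m_j/\ell)\ge cw\,m_j^2/\ell$. So the drift of $X_j^{1/2}$ is at most
\[
C\ell^{-2}X_j^{1/2}-cw\ell^{-1}m_j^2X_j^{-3/2}.
\]
By \eqref{holder}, these bounds sum to at most $(C\ell^{-2}-cw\ell^{-1})F_\ell$. Fix a large constant $A\ge1$ and take $\ell=A/w$, assuming $w\ge A$. The sum is then at most $-c_1w^2F_\ell$. Thus $e^{c_1w^2s}F_\ell(s)$ is a supermartingale as long as the two conditions above hold.

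To justify this, apply It\^o's formula to $(X_j+\eta)^{1/2}$, let $\eta\downarrow0$, and sum the resulting inequalities between expectations. The sums are finite because $\sum_j(\tE_{\epsilon\rho}X_j)^{1/2}$ is bounded on $[0,t]$.

\step2 \emph{Iteration.} Put
\[
w_k=\min\{V(e^{-h_k/2}),h_k\},\qquad\ell_k=A/w_k,\qquad\Delta_k=3h_k/(c_1w_k^2).
\]
By \eqref{series}, $\sum_k\Delta_k<\infty$ and $w_k\uparrow\infty$. Choose $k_0$ so large that $w_{k_0}\ge A$ and $\sum_{k\ge k_0}\Delta_k<t$. Put $s_{k_0}=0$, $s_{k+1}=s_k+\Delta_k$, and
\[
E_k=\{F_{\ell_k}(s_k)\le e^{-h_k}\}.
\]
The event $E_{k_0}$ holds once $\epsilon$ is small.

On $E_k$, the total mass at time $s_k$ is at most $Ce^{-2h_k}$, by \eqref{Ffacts}. The process $e^{-C_0s}\ip{u_s}1$ is a supermartingale. So, outside an event of probability $Ce^{-h_k}$, the mass stays below $e^{-h_k}$ on $[s_k,s_{k+1}]$. While it does, $m_j/\ell_k\le h_ke^{-h_k}\le e^{-h_k/2}$, and Step 1 applies with $w=w_k$.

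Consider the event that $E_k$ holds, $\tau>t$, and the mass stays below $e^{-h_k}$ on $[s_k,s_{k+1}]$. The expectation of $F_{\ell_k}(s_{k+1})$ on this event is at most $e^{-4h_k}$. Since $\ell_k/\ell_{k+1}\le h_{k+1}$, Markov's inequality and \eqref{Ffacts} give
\[
\tP_{\epsilon\rho}(E_k\setminus E_{k+1},\ \tau>t)\le Ce^{-h_k}+Ch_{k+1}e^{-2h_k}\le Ce^{-h_k}.
\]
If all the $E_k$ occur, then $u$ vanishes at time $\lim_ks_k<t$, by \eqref{Ffacts} and Fatou's lemma. It then vanishes at time $t$. Therefore
\[
\limsup_{\epsilon\downarrow0}\tP_{\epsilon\rho}(u_t\not\equiv0)\le C\sum_{k\ge k_0}e^{-h_k}.
\]
Let $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} {\rm(i)}]
Let $\mathfrak K$ now be the class of compact sets $\{\nu:\nu(\rho)\le M\}$, $M>0$. We verify (A) and (B) for this class. The proof of Proposition \ref{prop:path} then applies without change.

By \eqref{Hineq}, if $\nu(\rho)\le M$ and $t\le T$, then
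\[
\tE_f|H(u_t,\nu)-H(\zeta_Ru_t,\nu)|\le e^{C_0T}M\sup_{s\le T,\,|x|\ge R}\frac{P_sf(x)}{\rho(x)}.
\]
The right side tends to $0$ as $R\to\infty$, which gives (A). By duality, for every $\nu\in\cN_{\rm f}$ and $\epsilon\le1$,
\[
\E_\nu e^{-\epsilon Z_{t_0}(\rho)}\ge\tE_{\epsilon\rho}H(u_{t_0},\nu)\ge2\tP_{\epsilon\rho}(u_{t_0}\equiv0)-1.
\]
So by Proposition \ref{prop:ext}, $Z_{t_0}(\rho)$ is tight, uniformly in $\nu$. Since $\bar p<\infty$ and $|\rho''|\le C\rho$, the process $e^{-Ct}Z_t(\rho)$ is a non-negative local supermartingale. The maximal inequality gives (B). This proves tightness.

Now let $q$ be not even, so that $z^*<2$, and let $\mu_n$ increase. Then, as in \cite[Lemmas 4.3 and 4.4]{HS25},
\[
H(u_t,\mu_n)\longrightarrow\one_{\{u_t=0\text{ on }\Lambda\}}H(u_t,\mu).
\]
Indeed, (E1) applies if $u_t\not\equiv0$ on $\Lambda$. Otherwise the atoms in $\Lambda$ contribute factors equal to $1$, and the remaining factors are partial products of $H(u_t,\mu)$. These converge in any order because $1-z^*>-1$. Proposition \ref{prop:path} now gives (a), and the limit depends only on $(\Lambda,\mu)$.

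Finally, let $U$ be a bounded open set and $x\in U\cap\Lambda$. Choose $f\in C_c(U,[0,1/2])$ with $f(x)>0$. Then $\E2^{-Z_t(U)}\le\tP_f(u_t(x)=0)\to0$ as $t\downarrow0$. Since $Z_t\in\cN$ for all $t>0$, CDI holds in $U$.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{prop:pos}
If \eqref{test} fails and $f\not\equiv0$, then $\tP_f(u_t(x)>0)=1$ for all $t>0$ and $x\in\R$.
\end{proposition}

\begin{proof}
By translation we may take $x=0$. For $s<t$, put
\[
r=t-s,\qquad\xi_s=g_ru_s,\qquad X_s=\int\xi_s(y)\dd y,\qquad\Gamma_s=\int g_r^2\,\Psi(u_s)\dd y.
\]
The process $X$ is continuous on $[0,t]$, with $X_0>0$ and $X_t=u_t(0)$. Its drift is at most $C_0X$ in absolute value, and its quadratic variation has density $\Gamma$. For a test function $\varphi$, the drift of $\ip{\xi_s}\varphi$ is
\[
\ip{\xi_s}{\tfrac12\varphi''-r^{-1}y\varphi'}-\ip{g_r\Phi(u_s)}\varphi.
\]

\step1 \emph{A Lyapunov function.} Fix $\epsilon\le\gamma$ and put $w=\max\{V(\epsilon),\bc,1\}$. Then $\Psi(z)\le w(z^2+\epsilon z)$ on $[0,z^*]$. This follows from convexity on $[0,\epsilon]$, from the monotonicity of $V$ on $[\epsilon,1]$, and from $\Psi\le\bc$ on $[1,2]$. So, while $X_s\ge\epsilon$,
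\begin{equation}\label{Gamma}
\Gamma_s\le w\|\xi_s\|_{L^2}^2+wr^{-1/2}X_s^2.
\end{equation}
Put $\ell_s=\min\{1/(4w),\sqrt r\}$ and
\[
Q_s=\iint e^{-|y-y'|/\ell_s}\xi_s(y)\xi_s(y')\dd y\dd y',\qquad\text{so that}\quad0\le Q_s\le X_s^2.
\]
We have $\partial_y^2e^{-|y|/\ell}=\ell^{-2}e^{-|y|/\ell}-2\ell^{-1}\delta_0$ and $(|y|/\ell)e^{-|y|/\ell}\le1$. Also $\ell_s$ is non-increasing. Hence the drift of $Q$ is at most
\[
(\ell^{-2}+r^{-1}+2C_0)X^2-2\ell^{-1}\|\xi\|_{L^2}^2+\Gamma.
\]
It\^o's formula is justified here by mollifying the kernel, since $\xi_s$ is continuous with Gaussian decay. The covariation of $Q$ and $X$ is non-decreasing. So the drift of $QX^{-3}$ is at most
\[
X^{-3}\big[(\ell^{-2}+r^{-1}+5C_0)X^2-2\ell^{-1}\|\xi\|_{L^2}^2+7\Gamma\big].
\]
The drift of $X^{-1}$ is at most $C_0X^{-1}+X^{-3}\Gamma$. Define
\[
Y_s=X_s^{-1}+4w\ell_s\,Q_sX_s^{-3}.
\]
The weight $4w\ell_s$ is non-increasing and at most $1$. So $X^{-1}\le Y\le2X^{-1}$, and the drift of $Y$ is at most
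\[
X^{-3}\big[8\Gamma-8w\|\xi\|_{L^2}^2+(4w\ell^{-1}+4w\ell r^{-1}+6C_0)X^2\big].
\]
By \eqref{Gamma}, the terms in $\|\xi\|_{L^2}^2$ cancel. While $X\ge\epsilon$, the drift of $Y$ is therefore at most $C(w^2+wr^{-1/2})Y$. The integral of this rate over any time interval of length $\Delta$ is at most $C_2(w^2\Delta+1)$.

\step2 \emph{Iteration.} For large $k$, let $\sigma_k$ be the first time in $[0,t]$ at which $X$ hits $e^{-h_k}$, with $\sigma_k=\infty$ if there is none. Put
\[
w_k=\max\{V(e^{-2h_k}),\bc,1\},\qquad\Delta_k=h_k/(2C_2w_k^2).
\]
Apply Step 1 from time $\sigma_k$, with $\epsilon=e^{-2h_k}=e^{-h_{k+1}}$. Optional stopping and Fatou's lemma give
\[
e^{2h_k}\,\tP_f\big(\sigma_{k+1}\le t\wedge(\sigma_k+\Delta_k)\big)\le2e^{h_k}e^{C_2(w_k^2\Delta_k+1)}=Ce^{3h_k/2}.
\]
These probabilities are summable. By the Borel--Cantelli lemma, almost surely on $\{u_t(0)=0\}$ we have $\sigma_k+\Delta_k<\sigma_{k+1}\le t$ for all large $k$. But $\sum_k\Delta_k=\infty$ by \eqref{series}. So $\tP_f(u_t(0)=0)=0$.
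\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} {\rm(ii)}]
Fix $x\in\Lambda$, a non-zero $f\in C_c(U,[0,1/2])$, and $\epsilon\in(0,1)$. We have $2^{-Z^{(n)}_t(U)}\le H(\epsilon f,Z_t^{(n)})$. By duality, (E1) and Proposition \ref{prop:pos},
\[
\limsup_{n\to\infty}\E2^{-Z^{(n)}_t(U)}\le\tP_{\epsilon f}(u_t(x)\in\{0,2\})=\tP_{\epsilon f}(u_t(x)=2)\le\epsilon e^{C_0t}.
\]
Let $\epsilon\downarrow0$.
\end{proof}

\end{document}
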